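\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sol}{\mathrm{sol}}

\begin{document}

\title{An Elementary QPTAS for \\ Maximum Weight Independent Set of Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Maximum Weight Independent Set of Polygons (MWISP) problem one has to pick, among $n$ weighted polygons in the plane, a heaviest subfamily in which no two overlap. Adamaszek and Wiese proved that it admits a quasi-polynomial time approximation scheme when the polygons have polylogarithmically many vertices. Their proof, and the later ones known to us, rest on separator theorems.

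We give a short proof from first principles. For polygons with at most $K$ vertices, our deterministic algorithm finds a $(1+\eps)$-approximation in time $(nK)^{O(1)}+n^{O(\eps^{-2}\log^{6}n)}$. It grows a ball of polylogarithmic radius in the intersection graph. If the ball holds at most half of the polygons, it recurses on the ball. Otherwise it branches on a single polygon, whose neighborhood meets a large fraction of the short walks across the ball. The only geometric fact in the analysis is that every drawing of $K_5$ has two independent edges that meet.
\end{abstract}

\section{Introduction}

The \textsc{Maximum Independent Set} problem asks for a largest, or heaviest, set of pairwise non-adjacent vertices in a graph. On general graphs even an $n^{1-\eps}$-approximation is $\mathsf{NP}$-hard~\cite{Zuc07}. Much more can be done when the vertices are polygons in the plane and the edges record which polygons overlap. This is the Maximum Weight Independent Set of Polygons (MWISP) problem.

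Adamaszek and Wiese~\cite{AW14} showed that for $n$ polygons with at most $K$ vertices each, a $(1+\eps)$-approximation can be computed in time $(nK)^{(\frac1\eps K\log n)^{O(1)}}$. For $K\le(\log n)^{O(1)}$ this is a quasi-polynomial time approximation scheme (QPTAS). Their theorem has since been reproved and generalized several times. Each of these proofs constructs a balanced separator that destroys little of the solution, and this construction is where most of the effort goes. We show that it can be skipped.

\subsection{Our Contribution}

We prove the theorem of~\cite{AW14} in full, with arbitrary weights and a deterministic algorithm (Theorem~\ref{thm:main}). The algorithm is a recursion with two cases. It looks at the ball of radius $O(\eps^{-1}\log^2n)$ around the heaviest polygon in the intersection graph.

If the ball contains at most half of the polygons, we can afford to solve it recursively, together with all smaller concentric balls. At some radius the solution barely improves in the next step. We keep that solution, discard the next layer, and continue outside. This is the only place where weight is lost.

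If the ball contains more than half of the polygons, we branch on whether to take one particular polygon. Five random polygons of the ball, joined by ten random short walks, yield a drawing of $K_5$. Hence two independent random walks touch with probability at least $1/15$. Since the walks are short, a single polygon touches a sizeable fraction of them. Taking that polygon removes all these walks, and this can happen only polylogarithmically often.

The proof uses no separator theorem, decomposition of the plane, cutting, Voronoi diagram or linear program. It needs no rounding of weights and no general position assumption on the input, and it never examines the structure of an optimal solution. It consists of four short lemmas, all proved below. The contribution is this proof: the result itself is known, and we have not tried to optimize the exponent.

\subsection{Related Work}

Polynomial time approximation schemes exist for fat objects~\cite{EJS05} and for unweighted pseudo-disks~\cite{CH12}. For curves with a bounded number of pairwise intersections, Fox and Pach~\cite{FP11} gave a polynomial time $n^{\eps}$-approximation.

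The proof in~\cite{AW14} extends a QPTAS for rectangles~\cite{AW13}. It reduces to triangles, partitions the plane according to the optimal solution, extracts a cheap balanced cut with a planar separator theorem, and guesses the cuts by dynamic programming. Har-Peled~\cite{HP14} simplified the partition by using cuttings, and he removed the dependence of the exponent on $K$; see also~\cite{AHW19}. Pilipczuk, van Leeuwen, and Wiese~\cite{PvLW20} moved that argument to planar graphs, where it combines a sampling lemma with separators of Voronoi diagrams. Recently, Bonnet and Chang~\cite{BC26} obtained a QPTAS for every hereditary class whose $m$-edge graphs have balanced separators of size $O(m^b)$ for some $b<1$. Their result is far more general than ours, and it already dispenses with the geometric representation. It uses the Leighton--Rao flow--cut theorem, a Sherali--Adams type relaxation and the ellipsoid method, and applying it to polygons takes a separator theorem for string graphs.

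All the ingredients of our proof have earlier sources. The ball growing step is that of Nieberg, Hurink, and Kern~\cite{NHK04} for unit disk graphs, with recursive calls in place of exhaustive search. Ghaffari, Kuhn, and Maus~\cite{GKM17} use such a step with logarithmic radius in general graphs. The branching rule and its logarithmic potential come from the exact algorithm of Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR21} for $P_t$-free graphs, which builds on work of Gartland and Lokshtanov~\cite{GL20}. They count induced paths where we count short walks. Drawing a complete graph along random paths is Matou\v{s}ek's idea for string graph separators~\cite{Mat14}, and related path sampling appears in~\cite{KL24,BC26}. The distinction between small and large radius goes back to the separator construction of Plotkin, Rao, and Smith~\cite{PRS94}, recently adapted to induced minors in~\cite{FKLL26}. The parity argument for $K_5$ is classical~\cite{vK33,Han34}. What we add is the observation that the $K_5$ argument supplies a branching vertex in the sense of~\cite{PPR21} whenever the ball is too large for the step of~\cite{NHK04}.

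\subsection{Problem Definition and Notation}

The input is a family $\cP$ of $n\ge2$ simple polygons with at most $K$ vertices each, and a weight $w(P)>0$ for every $P\in\cP$. As in~\cite{AW14}, polygons are open sets. Two polygons \emph{touch} if they have a common point, so every polygon touches itself. A family is \emph{independent} if no two distinct members touch. For $\cQ\subseteq\cP$ we write $w(\cQ)$ for its total weight and $\opt(\cQ)$ for the largest weight of an independent subfamily. We write $N[X]$ for the set of polygons in $\cP$ that touch $X$.

Two polygons touch exactly when two triangles from their triangulations have overlapping interiors. So the intersection graph can be built in time $(nK)^{O(1)}$, and afterwards the algorithm ignores the geometry. Arithmetic on coordinates and weights is charged unit cost. Counting bit operations multiplies the running time by a polynomial in the input length.

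We assume $1/n\le\eps\le1$, since for $\eps<1/n$ exhaustive search takes time $2^{1/\eps}n^{O(1)}$. The symbol $\log$ denotes the binary logarithm. The following parameters stay fixed throughout the recursion:
\[
L:=\lceil\log n\rceil,\qquad t:=\lceil 2L/\eps\rceil,\qquad R:=tL,\qquad \ell:=2R+1 .
\]
They satisfy $\ell=O(\eps^{-1}\log^2n)$ and
\begin{equation}\label{eq:param}
(1+1/t)^{R}\ge2^{L}\ge n,\qquad\qquad (1+1/t)^{L}\le e^{\eps/2}\le1+\eps .
\end{equation}

\section{Recursive Algorithm}

We begin with the quantity that guides the branching. Let $\cQ\subseteq\cP$. A \emph{chain} in $\cQ$ is a sequence of exactly $\ell$ polygons of $\cQ$, repetitions allowed, in which consecutive polygons touch. Let $c_{\cQ}(U,V)$ be the number of chains in $\cQ$ that start with $U$ and end with $V$. The \emph{potential} of $\cQ$ is the following sum over ordered pairs:
\[
\Phi(\cQ):=\sum_{U,V\in\cQ}\log\bigl(1+c_{\cQ}(U,V)\bigr).
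\]

\begin{prop}\label{prop:potential}
Removing polygons never increases $\Phi$. For non-empty $\cQ$ we have $1\le\Phi(\cQ)\le|\cQ|^2\ell L$. The integer $2^{\Phi(\cQ)}$ can be computed in time $n^{O(1)}$.
\end{prop}

\begin{proof}
Removing polygons creates no chains. The bounds follow from $c_{\cQ}(U,U)\ge1$ and $1+c_{\cQ}(U,V)\le n^{\ell}$. The numbers $c_{\cQ}(U,V)$ are the entries of $M^{\ell-1}$, where $M$ is the $0/1$ matrix that records which polygons of $\cQ$ touch, and $\ell\le n^{O(1)}$.
\end{proof}

For a family $\cQ\subseteq\cP$ the algorithm computes a subfamily $\sol(\cQ)$. If $|\cQ|\le1$, then $\sol(\cQ):=\cQ$. Otherwise, let $P^*$ be a heaviest polygon of $\cQ$, and let $\cB_r$ be the set of polygons at distance at most $r$ from $P^*$ in the intersection graph of $\cQ$. There are two cases.

\begin{description}
\item[Small ball, $|\cB_R|\le|\cQ|/2$.] Compute $\sol(\cB_0),\dots,\sol(\cB_R)$. Take the first $r<R$ with
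\begin{equation}\label{eq:stop}
w(\sol(\cB_{r+1}))\le(1+1/t)\cdot w(\sol(\cB_r)),
\end{equation}
and set $\sol(\cQ):=\sol(\cB_r)\cup\sol(\cQ\setminus\cB_{r+1})$.

\item[Large ball, $|\cB_R|>|\cQ|/2$.] Take a polygon $X\in\cQ$ that minimizes $\Phi(\cQ\setminus N[X])$. Let $\sol(\cQ)$ be the heavier of $\sol(\cQ\setminus\{X\})$ and $\{X\}\cup\sol(\cQ\setminus N[X])$.
\end{description}

The output is $\sol(\cP)$. We refer to this algorithm as \emph{GROW-BRANCH}. Note that every recursive call is made on a proper subfamily of $\cQ$.

\subsection{Approximation Ratio}

A factor $1+1/t$ is lost only when the number of polygons halves.

\begin{lem}\label{lem:ratio}
Let $j\ge0$ be an integer and $|\cQ|\le2^j$. Then $\sol(\cQ)$ is a well-defined independent subfamily of $\cQ$, and $\opt(\cQ)\le(1+1/t)^j\cdot w(\sol(\cQ))$.
\end{lem}

\begin{proof}
We use induction on $|\cQ|$, for all $j$ at once. The claim is clear for $|\cQ|\le1$, so let $|\cQ|\ge2$ and hence $j\ge1$. If the ball is large, both candidate solutions are independent, and the claim follows from
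\[
\opt(\cQ)=\max\bigl\{\opt(\cQ\setminus\{X\}),\ w(X)+\opt(\cQ\setminus N[X])\bigr\}.
\]

Suppose that the ball is small. We have $\sol(\cB_0)=\{P^*\}$. If \eqref{eq:stop} failed for every $r<R$, then \eqref{eq:param} would give $w(\sol(\cB_R))>n\cdot w(P^*)\ge w(\cQ)$, which is impossible. So $r$ exists. No polygon of $\cB_r$ touches a polygon of $\cQ\setminus\cB_{r+1}$, and therefore $\sol(\cQ)$ is independent. Since $|\cB_{r+1}|\le2^{j-1}$, the induction hypothesis and \eqref{eq:stop} give
\begin{align*}
\opt(\cQ)&\le\opt(\cB_{r+1})+\opt(\cQ\setminus\cB_{r+1})\\
&\le(1+1/t)^{j-1}\,w(\sol(\cB_{r+1}))+(1+1/t)^{j}\,w(\sol(\cQ\setminus\cB_{r+1}))\\
&\le(1+1/t)^{j}\,w(\sol(\cQ)).\qedhere
\end{align*}
\end{proof}

\subsection{Running Time}

The recursion is fast provided that taking $X$ always lowers the potential noticeably.

\begin{defn}
Let $\gamma:=1/(120\,\ell^2L)$. A polygon $X\in\cQ$ is a \emph{good pivot} for $\cQ$ if $\Phi(\cQ\setminus N[X])\le(1-\gamma)\,\Phi(\cQ)$.
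\end{defn}

\begin{lem}\label{lem:time}
Suppose that $\cQ$ has a good pivot whenever the large ball case occurs. Then, given the intersection graph, GROW-BRANCH runs in time $n^{O(\eps^{-2}\log^6n)}$.
\end{lem}

\begin{proof}
Consider the recursion tree. Each inner node $\cQ$ has one \emph{main} child, namely $\cQ\setminus\cB_{r+1}$ or $\cQ\setminus\{X\}$. We call its at most $R+1$ other children \emph{side} children.

The measure $\mu(\cQ):=|\cQ|\cdot\Phi(\cQ)$ does not increase from a node to a child. At a side child it is at most $(1-\gamma)\mu(\cQ)$. Indeed, a ball $\cB_i$ has at most $|\cQ|/2$ polygons, and the minimizer $X$ is a good pivot by assumption. For non-empty $\cQ$ we have $1\le\mu(\cQ)\le n^3\ell L$ by Proposition~\ref{prop:potential}, and empty families are leaves. So a path from the root enters at most
\[
h:=1+\lfloor\gamma^{-1}\ln(n^3\ell L)\rfloor=O(\eps^{-2}\log^6n)
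\]
side children.

Following main children from any node, we visit at most $n+1$ nodes, the last of which is a leaf. Together they have at most $n(R+1)$ side children. Hence the tree has at most $\sum_{i=0}^{h}(n+1)\bigl(n(R+1)\bigr)^i=n^{O(h)}$ nodes. By Proposition~\ref{prop:potential}, the work at each node takes time $n^{O(1)}$.
\end{proof}

\section{Finding a Good Pivot}

It remains to verify the assumption of Lemma~\ref{lem:time}. We do this in two steps. We first show that ten chains joining five polygons cannot avoid each other, and then we apply this to random chains.

\subsection{Touching Chains}

Two chains \emph{touch} if a polygon of one touches a polygon of the other. The next lemma is the theorem of van Kampen and Hanani~\cite{vK33,Han34} on drawings of $K_5$, phrased for chains. We include its standard proof.

\begin{lem}\label{lem:K5}
Let $U_1,\dots,U_5$ be polygons, not necessarily distinct. For $1\le i<j\le5$ let $C_{ij}$ be a chain from $U_i$ to $U_j$. Then there are disjoint pairs $\{i,j\}$ and $\{i',j'\}$ such that $C_{ij}$ and $C_{i'j'}$ touch.
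\end{lem}

\begin{proof}
Pick distinct points $p_i\in U_i$. The union of the polygons of $C_{ij}$ is open and connected, so it contains a polygonal curve $\Gamma_{ij}$ from $p_i$ to $p_j$. By openness, we may perturb the points $p_i$ and the bends of the curves so that they are all distinct and no three are collinear. Let $\chi$ count the crossings between segments of $\Gamma_{ij}$ and segments of $\Gamma_{i'j'}$, summed over all unordered choices of two disjoint pairs. It suffices to show that $\chi$ is odd.

Two closed polygonal curves in general position cross an even number of times: modulo $2$ the first is a sum of triangle boundaries, and the second enters each triangle as often as it leaves it. Now replace $\Gamma_{12}$ by the segment $p_1p_2$. Modulo $2$, this changes $\chi$ by the number of crossings between the closed curves $\Gamma_{12}\cup p_1p_2$ and $\Gamma_{34}\cup\Gamma_{45}\cup\Gamma_{35}$. So the parity of $\chi$ is preserved. In the same way we straighten the other nine curves, one at a time. In the resulting straight-line drawing, $\chi$ equals $5$, $3$ or $1$, according to whether the convex hull of $p_1,\dots,p_5$ has five, four or three corners.
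\end{proof}

\subsection{Obtaining the Pivot}

\begin{lem}\label{lem:pivot}
If $|\cB_R|>|\cQ|/2$, then $\cQ$ has a good pivot.
\end{lem}

\begin{proof}
Write $\cB:=\cB_R$ and $c:=c_{\cQ}$. Any $U,V\in\cB$ are joined through $P^*$ by a walk with at most $2R+1=\ell$ polygons. Repeating a polygon if necessary, we get $c(U,V)\ge1$. Define a \emph{random chain} as follows: choose $U,V\in\cB$ uniformly and independently, and then choose uniformly one of the $c(U,V)$ chains in $\cQ$ from $U$ to $V$. Let $q$ be the probability that two independent random chains touch.

Choose $U_1,\dots,U_5\in\cB$ uniformly and independently. Then, independently for all $i<j$, choose a uniform chain $C_{ij}$ in $\cQ$ from $U_i$ to $U_j$. If $\{i,j\}$ and $\{i',j'\}$ are disjoint, then $C_{ij}$ and $C_{i'j'}$ are independent random chains. There are $15$ choices of two disjoint pairs, and by Lemma~\ref{lem:K5} the two chains touch for at least one of them. Thus $q\ge1/15$. By averaging, some fixed chain in $\cQ$ touches a random chain with probability at least $1/15$. Therefore one of its $\ell$ polygons, say $X$, has the property that a random chain contains a member of $N[X]$ with probability at least $1/(15\ell)$.

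For $U,V\in\cQ$ let $c'(U,V)\le c(U,V)$ be the number of chains in $\cQ\setminus N[X]$ from $U$ to $V$, which is zero if $U$ or $V$ lies in $N[X]$. The property of $X$ says that
\[
\frac1{|\cB|^2}\sum_{U,V\in\cB}\frac{c(U,V)-c'(U,V)}{c(U,V)}\ \ge\ \frac1{15\ell}.
\]
For $a\ge1$ and $0\le a'\le a$, the inequality $\log y\ge\ln y\ge1-1/y$ for $y\ge1$ yields $\log\frac{1+a}{1+a'}\ge\frac{a-a'}{1+a}\ge\frac{a-a'}{2a}$. No term of the potential increases when $N[X]$ is removed, so
\[
\Phi(\cQ)-\Phi(\cQ\setminus N[X])\ \ge\sum_{U,V\in\cB}\log\frac{1+c(U,V)}{1+c'(U,V)}\ \ge\ \frac{|\cB|^2}{30\ell}\ \ge\ \frac{|\cQ|^2}{120\ell}\ \ge\ \gamma\,\Phi(\cQ).
\]
The last step uses the bound $\Phi(\cQ)\le|\cQ|^2\ell L$ of Proposition~\ref{prop:potential}.
\end{proof}

We can now state the main theorem of~\cite{AW14}, with the running time that our proof gives.

\begin{thm}\label{thm:main}
Let $K\in\mathbb{N}$ and $0<\eps\le1$. For $n$ weighted polygons with at most $K$ vertices each, a $(1+\eps)$-approximation for MWISP can be computed deterministically in time
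\[
(nK)^{O(1)}+n^{O(\eps^{-2}\log^6n)}\ \le\ (nK)^{\left(\frac1\eps K\log n\right)^{O(1)}}.
\]
In particular, MWISP admits a QPTAS when $K\le(\log n)^{O(1)}$.
\end{thm}

\begin{proof}
Build the intersection graph. If $\eps<1/n$, use exhaustive search, and otherwise run GROW-BRANCH. By Lemma~\ref{lem:ratio} with $j=L$ and by \eqref{eq:param}, the family $\sol(\cP)$ is independent and $\opt(\cP)\le(1+\eps)\,w(\sol(\cP))$. Lemmas~\ref{lem:time} and~\ref{lem:pivot} give the running time.
\end{proof}

\end{document}
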